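\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Grand Arc Graphs of Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for every infinite-type surface, whether its grand arc graph is connected, whether it is bounded, and whether it is hyperbolic. When the grand splitting is finite and has at least three pieces, we show that the graph is $6$-hyperbolic. These results come from a classification of all graphs of two-ended arcs that are defined by a condition on endpoints, in which the size of the grand splitting is replaced by a chromatic number. As a consequence, the mapping class group preserves a connected, unbounded, hyperbolic graph of two-ended arcs if and only if the grand splitting, finite or not, has at least three pieces or the surface is the once-punctured Cantor tree.
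\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a connected orientable surface of infinite type without boundary, $E$ is its space of ends, and $\Map(\Sigma)$ is its mapping class group. Each equivalence class of maximal ends, in the sense of Mann--Rafi \cite{MR}, is finite or a Cantor set. The \textit{grand splitting} $\calS(\Sigma)$ is the partition of the maximal ends whose \textit{pieces} are the Cantor classes and the individual points of the finite classes. The \textit{grand arc graph} $\calG(\Sigma)$ of Bar-Natan and Verberne \cite{BV} has a vertex for each isotopy class of simple arcs joining two different pieces, and its edges record disjointness.

The main theorem of \cite{BV} assumes that $\calS(\Sigma)$ is finite and that $\Sigma$ is not the once-punctured Cantor tree. It says that $\calG(\Sigma)$ is then a connected hyperbolic graph of infinite diameter exactly when $|\calS(\Sigma)|\geq 3$, with a uniform but unspecified constant. We remove the finiteness hypothesis, settle connectivity when there are two pieces, and obtain a small explicit constant. As in \cite{HPW}, a connected graph is \textit{$\delta$-hyperbolic} if for each geodesic triangle some vertex of the graph is within distance $\delta$ of all three sides.

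\begin{theorem}\label{thm:grand}
Let $\Sigma$ be any infinite-type surface.
\begin{enumerate}
\item If $|\calS(\Sigma)|=1$, then $\calG(\Sigma)$ is empty.
\item If $|\calS(\Sigma)|=2$, then $\calG(\Sigma)$ is connected if each piece is a Cantor set or a puncture, and has continuum many components otherwise. For the once-punctured Cantor tree it is hyperbolic of infinite diameter. For every other such surface, each component contains a quasi-isometrically embedded $\ZZ^2$.
\item If $3\leq|\calS(\Sigma)|<\infty$, then $\calG(\Sigma)$ is connected, has infinite diameter, and is $6$-hyperbolic.
\item If $\calS(\Sigma)$ is infinite, then $\calG(\Sigma)$ is connected. Let $D$ be the set of ends all of whose neighbourhoods meet infinitely many pieces. The diameter of $\calG(\Sigma)$ is $3$ if $|D|\leq 2$, and is $2$ otherwise.
\end{enumerate}
\end{theorem}

One may ask whether another choice of arcs would do better in cases (1), (2) and (4). To answer this we treat all choices at once. Let $\Gamma$ be any graph with vertex set $E$, with at least one edge and no loops. An arc is \textit{allowed} if its endpoints span an edge of $\Gamma$. The \textit{prescribed arc graph} $\calA(\Sigma,\Gamma)$ is the disjointness graph on the isotopy classes of allowed arcs.

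A \textit{colouring} of $\Gamma$ is a finite partition of $E$ into clopen sets, none of which contains an edge. The \textit{continuous chromatic number} $\chi(\Gamma)$ is the least size of a colouring, or $\infty$ if there is none. We call $(\Sigma,\Gamma)$ \textit{exceptional} if $\Sigma$ is planar, some puncture $p$ lies on every edge, and the neighbours of $p$ are dense in $E\ssm\{p\}$. When we call $\Gamma$ complete multipartite, we disregard its isolated vertices.

\begin{theorem}\label{thm:general}
Let $\Sigma$ be any infinite-type surface and let $\calA=\calA(\Sigma,\Gamma)$.
\begin{enumerate}
\item If some end that is not a puncture lies on every edge of $\Gamma$, then $\calA$ has continuum many components. Otherwise $\calA$ is connected.
\item Suppose $\chi(\Gamma)=2$. If $(\Sigma,\Gamma)$ is exceptional, then $\calA$ has infinite diameter and is hyperbolic with a universal constant. Otherwise each component of $\calA$ contains a quasi-isometrically embedded $\ZZ^2$.
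\item If $3\leq\chi(\Gamma)<\infty$, then $\calA$ is connected, has infinite diameter, and is $42$-hyperbolic. It is $6$-hyperbolic if $\Gamma$ is complete multipartite with at least three parts.
\item If $\chi(\Gamma)=\infty$ and $\calA$ is connected, then $\calA$ has diameter $2$ or $3$.
\end{enumerate}
\end{theorem}

The grand arc graph was proposed in response to the AIM problem of finding good analogues of the curve graph for infinite-type surfaces (see \cite[Question 1.2]{BV}). Theorem \ref{thm:general} lets us say exactly when arcs with two distinct endpoints can supply a hyperbolic one. By a \textit{graph of two-ended arcs} we mean a full subgraph of the arc graph spanned by such arcs.

\begin{theorem}\label{thm:invariant}
An infinite-type surface $\Sigma$ has a $\Map(\Sigma)$-invariant graph of two-ended arcs that is connected, hyperbolic and of infinite diameter if and only if $3\leq|\calS(\Sigma)|\leq\infty$ or $\Sigma$ is the once-punctured Cantor tree. In the first case the graph can be chosen $6$-hyperbolic, and $\Map(\Sigma)$ acts on it with loxodromic elements.
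\end{theorem}

No stability or tameness assumption is made in these theorems. We do not know whether the constant $6$ is optimal, and we do not classify graphs whose vertices include loops.

\subsection{Prior results}

\subsubsection{Relationship to earlier work on grand and omnipresent arcs}
Part (1) of Theorem \ref{thm:grand}, the failure of hyperbolicity in part (2), and part (3) with an unspecified constant are due to Bar-Natan--Verberne \cite{BV}. The outline of that paper mentions connectivity for $|\calS(\Sigma)|\geq2$, while the proposition proved there assumes $|\calS(\Sigma)|\geq 3$. Part (2) shows that some such restriction is needed. Later work on the asymptotic dimension \cite{K2} and the boundary \cite{ABV} of $\calG(\Sigma)$ keeps the hypothesis that $\calS(\Sigma)$ is finite.

The proof in \cite{BV} follows Fanoni--Ghaswala--McLeay \cite{FGM}. They study $\calA(\Sigma,\Gamma)$ when $\Gamma$ is the complete graph on a set $P$ of ends, and prove uniform hyperbolicity for finite invariant $P$ with $|P|\geq3$.

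\subsubsection{Relationship to prescribed arc graphs}
Kopreski \cite{K1} introduced prescribed arc graphs on compact surfaces. He proved that they are uniformly hyperbolic when $\Gamma$ is not bipartite, and that outside of some sporadic cases they are not hyperbolic when it is. He also suggested an extension to infinite type. Theorem \ref{thm:general} gives this extension for loop-free $\Gamma$. His criterion does not carry over literally; see Example \ref{ex:odometer}. The exceptional case includes the ray graph, whose hyperbolicity is due to Bavard \cite{Bav}. We deduce this case from a theorem of Aramayona--Fossas--Parlier \cite{AFP}.

\subsubsection{Unicorns and hyperbolicity constants}
Our basic tool is a variant of the unicorn arcs of Hensel--Przytycki--Webb \cite{HPW}, which were adapted to infinite intersection numbers in \cite{FGM}. Unicorns give the constant $7$ for arc graphs of finite-type surfaces \cite{HPW} and for relative arc graphs \cite{AFP}, through a logarithmic estimate. We use an estimate of that kind for general $\Gamma$. The constant $6$ comes from a different argument: every unicorn $x$ between $\alpha$ and $\beta$ satisfies $d(\alpha,x)+d(x,\beta)\leq d(\alpha,\beta)+4$.

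\subsection{Outline of paper}
Section \ref{sec:prelim} collects facts about ends, arcs and witnesses. Section \ref{sec:witness} relates witnesses to colourings. In Section \ref{sec:conn} we determine connectivity and diameter. In Section \ref{sec:hyp} we determine hyperbolicity and prove Theorems \ref{thm:grand} and \ref{thm:general}. Theorem \ref{thm:invariant} is proved in Section \ref{sec:action}.

\section{Ends, Arcs, and Witnesses}\label{sec:prelim}

\subsection{Ends and maximal ends}
The space $E$ is compact, metrizable and totally disconnected. A \textit{puncture} is an isolated planar end. Homeomorphisms between subsets of $E$ are always required to match the ends accumulated by genus. Every such homeomorphism of $E$ is induced by a mapping class, and every partition of $E$ into two nonempty clopen sets is induced by a separating curve (\cite{R}; see \cite[Section 2]{FGM}).

An end $e'$ is a \textit{copy} of $e$ if some homeomorphism between clopen neighbourhoods takes $e$ to $e'$. The Mann--Rafi preorder is given by $e\preccurlyeq f$ if every neighbourhood of $f$ contains a copy of $e$. Two ends are \textit{equivalent} if each is below the other. The sets $\{f: e\preccurlyeq f\}$ are closed, so by compactness and Zorn's lemma every end is below a maximal one. The class of a maximal end is finite or a Cantor set \cite[Proposition 4.7]{MR}. Thus $\calS(\Sigma)$ is defined for every $\Sigma$, and its pieces are closed.

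\subsection{Arcs and rays}
An \textit{arc} is a properly embedded line converging to two distinct ends. A \textit{ray} is a properly embedded copy of $[0,\infty)$. Fix a complete hyperbolic metric of the first kind on $\Sigma$. Every essential properly embedded line is ambient isotopic to a unique geodesic \cite[Lemma A.0.1]{BW}. Crossing geodesics have lifts with linked endpoints, so they cannot be isotoped apart. We therefore identify the vertices of $\calA=\calA(\Sigma,\Gamma)$ with geodesics, and adjacent vertices are disjoint.

All other arcs and rays will be piecewise geodesic, with a locally finite set of corners. For allowed arcs $x,y$, we write $d(x,y)$ for the distance in $\calA$ between their isotopy classes. We will use the following fact constantly.

\begin{fact}\label{fact:push}
If $x,y$ are allowed arcs and every component of $x\cap y$ is a ray, then $d(x,y)\leq 1$.
\end{fact}

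Indeed, one pushes each shared ray of $y$ to the side of $x$ from which $y$ arrives.

\begin{lemma}\label{lem:nonsep}
Let $T\subset\Sigma$ be a tree which is a finite union of rays and whose ends converge to pairwise distinct ends of $\Sigma$. Let $G$ be the disjoint union of $T$ and finitely many rays. Then $\Sigma\ssm G$ is connected. It contains a ray from any of its points to any end, and an arc between any two distinct ends.
\end{lemma}

\begin{proof}
Suppose that $C$ is one of several components of $\Sigma\ssm G$. Let $Z$ be the union of the edges of $G$ that have $C$ on exactly one side. Then $Z$ is nonempty, has even valence at each vertex, and crosses each transverse closed curve an even number of times. As $Z$ has no vertex of valence one, it lies in $T$ and contains a ray, converging to an end $e$ say. Take a neighbourhood $N$ of $e$ with compact boundary transverse to $Z$, containing no other endpoint of $T$. The graph $Z\cap N$ has exactly one end, so it meets $\partial N$ an odd number of times. This is a contradiction.

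Each end of $\Sigma$ either has a neighbourhood missing $G$, or is the limit of a ray of $G$, a tail of which can be pushed off $G$. So $\Sigma\ssm G$ contains a ray to each end. The remaining claims follow by concatenating paths and removing loops.
\end{proof}

In particular, two allowed arcs lying in such a tree $T$ are at distance at most $2$. We also need a local version, which is essentially \cite[Lemma 3.1]{FGM}.

\begin{lemma}\label{lem:local}
Let $\gamma$ be an arc and $e$ an end. There are arbitrarily small open neighbourhoods $N$ of $e$, bounded by finitely many curves, such that $\gamma$ crosses $\partial N$ at most once, and $N\ssm\gamma$ is connected and contains a ray to each end in $N$.
\end{lemma}

\begin{proof}
If $e$ is not an endpoint of $\gamma$, take $N$ connected and disjoint from $\gamma$. Otherwise take a small closed connected neighbourhood $N_1$ of $e$. Let $\tau$ be the smallest subray of $\gamma$ that converges to $e$ and contains $\gamma\cap N_1$, and let $N$ be a thin open regular neighbourhood of $N_1\cup\tau$. It is as small as we wish if $N_1$ is small enough. Now $\gamma\cap N$ is a single arc joining two distinct ends of the surface $N$, and the proof of Lemma \ref{lem:nonsep} applies in $N$.
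\end{proof}

\subsection{Witnesses}
Let $W\subset\Sigma$ be a connected essential finite-type subsurface which is an annulus or supports a pseudo-Anosov class. An arc or curve \textit{cuts} $W$ if it cannot be isotoped off $W$. We call $W$ a \textit{witness} if every allowed arc cuts it. If $\alpha$ and $\beta$ cut $W$, let $d_W(\alpha,\beta)$ be the diameter of the union of their subsurface projections to the arc and curve graph of $W$. For an annulus with core $c$ we use the annular arc graph and write $d_c$. We need the following standard properties \cite{MM1,MM2}.
\begin{itemize}
\item[(P1)] The function $d_W$ is finite and satisfies the triangle inequality, and $d_W(\alpha,\beta)\leq1$ if $\alpha,\beta$ are equal or disjoint. So $d_W(\alpha,\beta)\leq n$ if $\alpha$ and $\beta$ are joined by a path of length $n\geq1$ whose vertices all cut $W$.
\item[(P2)] Mapping classes preserving $W$ preserve $d_W$. If $W$ is not an annulus, a homeomorphism that is the identity on $W$ does not change projections to $W$.
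\item[(P3)] If $\varphi$ is pseudo-Anosov on $W$, or is the Dehn twist in the annulus $W$, and $\alpha$ cuts $W$, then there are $\tau,C>0$ with $d_W(\alpha,\varphi^n\alpha)\geq\tau|n|-C$ for all $n$.
\end{itemize}
After passing to a power, we always represent a pseudo-Anosov class on $W$ by a homeomorphism with compact support in the interior of $W$. It fixes every end, so it acts on $\calA$.

\section{Witnesses and the Chromatic Number}\label{sec:witness}

In this section we read off the existence of witnesses from $\chi(\Gamma)$. Let $D(\Gamma)$ be the closed set of ends all of whose neighbourhoods contain an edge of $\Gamma$. It contains no isolated end.

\begin{lemma}\label{lem:witness}
We have $\chi(\Gamma)<\infty$ if and only if $D(\Gamma)=\emptyset$. In this case there is a witness supporting a pseudo-Anosov class.
\end{lemma}

\begin{proof}
A colouring gives each end a neighbourhood containing no edge. Conversely, if each end has such a neighbourhood, compactness gives a colouring. Given a colouring, take $W$ so large that the ends in each component of $\Sigma\ssm W$ have a single colour. No allowed arc misses $W$.
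\end{proof}

\begin{lemma}\label{lem:annular}
There is an annular witness if and only if $\chi(\Gamma)=2$ and $(\Sigma,\Gamma)$ is not exceptional.
\end{lemma}

\begin{proof}
An essential curve is the core of a witness exactly when it separates the endpoints of every edge. Such a curve gives a colouring with two colours. In the exceptional case, its side containing $p$ would contain no other end, so it would not be essential.

Conversely, let $E=A\sqcup B$ be a colouring, induced by a curve $c$. We are done unless $c$ bounds a once-punctured disk, say with $A=\{p\}$. Then $p$ lies on every edge. If $\Sigma$ has genus, move a handle to the side of $c$ containing $p$. If $\Sigma$ is planar, then $B$ is infinite and the neighbours of $p$ are not dense in $B$. Choose a nonempty clopen set $C\subset B$ containing no neighbour of $p$, with $|B\ssm C|\geq2$. A curve separating $A\cup C$ from $B\ssm C$ is as required.
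\end{proof}

\section{Connectivity and diameter}\label{sec:conn}

We begin with the unicorn paths of \cite{HPW,FGM}, in the form that we need. If $a$ and $b$ are arcs oriented from $u$ to $v$, a \textit{unicorn} is an embedded arc $a[u,q]\cup b[q,v]$ with $q\in a\cap b$.

\begin{lemma}\label{lem:chain}
Let $uv$ be an edge of $\Gamma$, and let $a,b$ be transverse arcs from $u$ to $v$ with $a\cap b\neq\emptyset$. For each $e\in\{u,v\}$, suppose that $a\cap b$ does not accumulate at $e$ or that some edge of $\Gamma$ avoids $e$. Then there are unicorns $x_j=a[u,q_j]\cup b[q_j,v]$, for $0\leq j\leq k$, such that:
\begin{enumerate}
\item $d(a,x_0)\leq 2$ and $d(x_k,b)\leq2$;
\item $q_{j+1}$ precedes $q_j$ on both $a$ and $b$, and $a[u,q_j]\cap b[q_{j+1},v]=\{q_j,q_{j+1}\}$.
\end{enumerate}
In particular, $d(x_j,x_{j+1})\leq1$.
\end{lemma}

\begin{proof}
For $p\in a\cap b$, follow $b$ backwards from $v$ until it first meets $a[u,p]$, at a point $q(p)$. This defines a unicorn $x(p)\subset a[u,p]\cup b[p,v]$.

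The set $a\cap b$ is closed and discrete. Let $p^+$ be the successor of $p$ along $a$. Either $q(p^+)=q(p)$, or $q(p^+)=p^+$. In the second case $p^+$ lies on $b[q(p),v]$, and this ray meets $a[u,p^+]$ exactly in $q(p)$ and $p^+$. Thus the distinct unicorns $x(p)$, listed as $p$ moves from $v$ towards $u$, satisfy (2). Consecutive ones intersect in two rays, so Fact \ref{fact:push} applies to them.

It remains to choose the ends of the list. If $a\cap b$ has a last point $p$ along $a$, then $x(p)\cap a$ is a ray and $d(a,x(p))\leq1$. Otherwise some edge avoids $v$, and Lemma \ref{lem:nonsep} gives an allowed arc $z$ that misses $a$ and a neighbourhood of $v$. For $p$ close to $v$, the ray $b[p,v]$ lies in this neighbourhood. Then $z$ misses $x(p)$, and $d(a,x(p))\leq2$.

Likewise, if $a\cap b$ has a first point $p$ along $a$, then $x(p)\cap b$ is a ray. Otherwise, for $p$ close to $u$, the arc $x(p)$ lies in the union of $b$ and a small neighbourhood of $u$, and $d(x(p),b)\leq2$ as before.
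\end{proof}

\begin{proposition}\label{prop:conn}
If some end that is not a puncture lies on every edge of $\Gamma$, then $\calA$ has continuum many components. Otherwise $\calA$ is connected.
\end{proposition}

\begin{proof}
Suppose there is no such end, and fix an edge $uv$. By Lemma \ref{lem:nonsep}, every vertex is within distance $1$ of a geodesic arc from $u$ to $v$. Two distinct such geodesics are disjoint far out in any cusp. So they are disjoint or satisfy the hypotheses of Lemma \ref{lem:chain}, and $\calA$ is connected.

Now suppose that $e$ lies on every edge and is not a puncture. Choose disjoint, pairwise non-isotopic essential curves $c_1,c_2,\dots$ bounding a nested basis of neighbourhoods of $e$. Each vertex of $\calA$ cuts the annulus about $c_n$ for all large $n$. Fix a vertex $\alpha$. After passing to a subsequence, $\alpha$ cuts all of these annuli, and for each $n$ there is a curve $\eta_n$ that crosses $c_n$ essentially and misses every other $c_m$. Let $T_n$ be a power of the twist about $c_n$ with
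\[
d_{c_n}(\eta_n,T_n\eta_n)\geq n+2d_{c_n}(\alpha,\eta_n).
\]
For $I\subset\NN$, the locally finite product $f_I=\prod_{n\in I}T_n$ fixes every end, so $f_I\alpha$ is allowed. If $n\in I\ssm J$, then $f_I\eta_n=T_n\eta_n$ and $f_J\eta_n=\eta_n$. By (P2) and the triangle inequality, $d_{c_n}(f_I\alpha,f_J\alpha)\geq n$.

If $f_I\alpha$ and $f_J\alpha$ are joined by a path, then for large $n$ all its vertices cut the annulus about $c_n$, and (P1) bounds $d_{c_n}(f_I\alpha,f_J\alpha)$ independently of $n$. So $I$ and $J$ differ by a finite set. This gives continuum many components, and there are only continuum many geodesics.
\end{proof}

\begin{proposition}\label{prop:diam}
Suppose that $\calA$ is connected. If $\chi(\Gamma)<\infty$, then $\calA$ has infinite diameter. If $\chi(\Gamma)=\infty$, then its diameter is $3$ when $D(\Gamma)$ is contained in an edge of $\Gamma$, and is $2$ otherwise.
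\end{proposition}

\begin{proof}
If $\chi(\Gamma)<\infty$, a pseudo-Anosov class on the witness of Lemma \ref{lem:witness} has positive translation length on $\calA$, by (P1) and (P3).

Suppose that $D=D(\Gamma)$ is nonempty. The diameter is at least $2$, by (P1) and (P3) applied to any subsurface cut by some vertex. We claim that if $e\in D$ is not an endpoint of $\alpha$, then $d(\alpha,\beta)\leq2$ for every $\beta$. Indeed, apply Lemma \ref{lem:local} to $\beta$ and $e$, with $N$ disjoint from $\alpha$. Two ends in $N$ span an edge, so $N\ssm\beta$ contains an allowed arc. This proves the claim.

Hence the diameter is $2$ if no edge contains $D$. In general, some edge avoids $e$ by Proposition \ref{prop:conn}. So every vertex is within distance $1$ of a vertex that does not end at $e$, and the diameter is at most $3$.

Finally, suppose $D\subset\{u,v\}$ for an edge $uv$. For each point of $D$, take curves bounding a nested basis of its neighbourhoods. We may assume that all these curves are essential, disjoint and pairwise non-isotopic, that they separate $u$ from $v$, and that each subsurface $B_n$ into which they cut $\Sigma$ is large enough to contain the support of a pseudo-Anosov class. The ends in $B_n$ form a compact set disjoint from $D$. As in Lemma \ref{lem:witness}, there is a finite-type $W_n\subset B_n$, containing $\partial B_n$ and supporting a pseudo-Anosov class, such that $B_n\ssm W_n$ contains no allowed arc. Thus every allowed arc cuts some $W_n$.

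A vertex $\alpha$ joining $u$ to $v$ cuts every $W_n$. Choose $\varphi_n$ supported in $W_n$ with $d_{W_n}(\alpha,\varphi_n\alpha)\geq3$, and let $f=\prod\varphi_n$. By (P2), $d_{W_n}(\alpha,f\alpha)\geq3$ for all $n$. By (P1), no vertex is within distance $1$ of both $\alpha$ and $f\alpha$.
\end{proof}

\section{Hyperbolicity}\label{sec:hyp}

\subsection{Graphs which are not hyperbolic}
The following is an instance of the disjoint witness argument of Masur--Schleimer \cite{MS}, also used in \cite{BV,K1}.

\begin{proposition}\label{prop:flat}
If $\chi(\Gamma)=2$ and $(\Sigma,\Gamma)$ is not exceptional, then each component of $\calA$ contains a quasi-isometrically embedded $\ZZ^2$.
\end{proposition}

\begin{proof}
Let $c$ be the core of the witness given by Lemma \ref{lem:annular}. One side of $c$ has infinite type, so it contains a subsurface $W$ with $c\subset\partial W$ supporting a pseudo-Anosov class $\varphi$. Then $W$ is also a witness. The twist $T$ about $c$ can be supported outside $W$, and commutes with $\varphi$.

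Let $\alpha$ be any vertex. The arcs $T\alpha$ and $\varphi\alpha$ agree with $\alpha$ outside a compact set, so they have representatives meeting $\alpha$ finitely often. By Lemma \ref{lem:chain}, they are within some finite distance $L$ of $\alpha$. Hence $\Delta=d(\alpha,T^m\varphi^n\alpha)$ is at most $L(|m|+|n|)$. By (P1)--(P3) for the two witnesses, there are $\tau,C>0$ with
\[
\Delta\geq\tau|n|-C\qquad\text{and}\qquad \Delta+L|n|\geq d(\alpha,T^m\alpha)\geq\tau|m|-C.
\]
These bound $|m|+|n|$ by an affine function of $\Delta$, so the orbit map is a quasi-isometric embedding.
\end{proof}

\subsection{Exceptional graphs}
Here we compare arcs with loops, as in \cite{Bav} and \cite{K1}.

\begin{proposition}\label{prop:exceptional}
If $(\Sigma,\Gamma)$ is exceptional, then $\calA$ is hyperbolic with a universal constant.
\end{proposition}

\begin{proof}
Let $\calL$ be the disjointness graph of essential simple loops based at the puncture $p$. It is connected and $7$-hyperbolic by \cite{AFP}. We check that, with $\calA$ and $\calL$ taken in either order:
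\begin{itemize}
\item[(i)] two equal or adjacent vertices of one graph are both disjoint from some vertex of the other;
\item[(ii)] two vertices of one graph that are both disjoint from some vertex of the other are at distance at most $2$.
\end{itemize}
It then follows, for $\alpha,\alpha'\in\calA$ disjoint from $\ell,\ell'\in\calL$ respectively, that $d_\calL(\ell,\ell')\leq2d(\alpha,\alpha')+2$ and $d(\alpha,\alpha')\leq2d_\calL(\ell,\ell')+2$. So the graphs are uniformly quasi-isometric.

The end compactification of $\Sigma$ is a sphere. Each side of an essential loop contains an end other than $p$, hence a neighbour of $p$, hence an allowed arc. This gives (i) for two loops and (ii) for two arcs.

Next let $\alpha$ be an allowed arc from $p$ to $e$. Let $Z$ be a finite union of arcs and loops starting at $p$ that miss $\alpha$ and do not end at $e$. We claim that some essential loop misses $Z$. Add to $Z$ an arc that misses $\alpha$ and joins $p$ to a third end $e'$. By Lemma \ref{lem:local}, some curve near $e$ crosses $\alpha$ once and misses $Z$. The loop that runs along $\alpha$, around this curve and back misses $Z$ and separates $e$ from $e'$. This proves the claim, and with it (ii) for two loops.

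Finally, if $\beta,\beta'\in\calA$ are equal or disjoint, the closure of $Z=\beta\cup\beta'$ is an interval or a circle containing $p$. So some allowed arc $\alpha$ misses $Z$ and ends at a new neighbour of $p$. The claim now gives (i) for two arcs.
\end{proof}

\subsection{Graphs which need three colours}
To study a geodesic triangle in $\calA$, let $\calF$ be the finite set of vertices on its sides. In this subsection and the next, Greek letters denote members of $\calF$. An arc or ray is \textit{generic} if it crosses the members of $\calF$ transversely and has no corner or initial point on them. Rays that we are free to choose are perturbed, without further comment, to be generic and to have new initial points.

\begin{definition}
Let $uv$ be an edge of $\Gamma$. A \textit{split arc} from $\alpha$ to $\beta$ is a generic arc $x=r\cup r'$, where $r$ and $r'$ are rays from a common initial point to $u$ and $v$ respectively, such that
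\[
r\cap\alpha=\emptyset\qquad\text{and}\qquad r'\cap\beta=\emptyset.
\]
We write $\calU_{uv}(\alpha,\beta)$ for the set of these arcs.
\end{definition}

Suppose no end lies on every edge of $\Gamma$. Choose generic arcs $a,b$ from $u$ to $v$, in general position, that miss $\alpha,\beta$ respectively. If they are disjoint, then $d(\alpha,\beta)\leq3$. Otherwise Lemma \ref{lem:chain} gives unicorns with
\begin{equation}\label{eq:chain}
x_0,\dots,x_k\in\calU_{uv}(\alpha,\beta),\qquad d(\alpha,x_0)\leq3,\quad d(x_j,x_{j+1})\leq1,\quad d(x_k,\beta)\leq3.
\end{equation}

Given a split arc $x=r\cup r'$ and a vertex $\gamma$, call an end $w$ \textit{left for $\gamma$} if some ray from a point of $r$ to $w$ misses $\gamma\cup r'$. If $w\neq u$, we can shorten this ray so that it meets $x$ only at its initial point. Define \textit{right for $\gamma$} by exchanging $r$ and $r'$.

For the rest of this subsection, assume $3\leq\chi(\Gamma)<\infty$. Then no end lies on every edge, since its colour class and the complement of that class would form a colouring. Fix an edge $uv$, and put $\calU(\alpha,\beta)=\calU_{uv}(\alpha,\beta)\cup\{\alpha,\beta\}$. The next lemma is the place where the chromatic number is used.

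\begin{lemma}\label{lem:slim}
Every $x\in\calU(\alpha,\beta)$ is within distance $4$ of $\calU(\alpha,\gamma)\cup\calU(\gamma,\beta)$.
\end{lemma}

\begin{proof}
We may assume that $x=r\cup r'$ is a split arc. We first show that each end $e$ has a neighbourhood whose ends are all left, or all right, for $\gamma$. Take a small $N$ as in Lemma \ref{lem:local}. If $e=u$, then $N\ssm\gamma$ meets $r$ and misses $r'$, so all ends in $N$ are left. If $e=v$, they are all right. Otherwise $N$ misses $x$. By Lemma \ref{lem:nonsep} there is a path in $\Sigma\ssm\gamma$ from $N\ssm\gamma$ to $x$, which we may take to avoid $r\cap r'$. All ends in $N$ are left if it first meets $x$ in $r$, and all are right if it first meets $x$ in $r'$.

By compactness there is a clopen partition $E=L\sqcup R$, with $u\in L$ and $v\in R$, such that the ends in $L$ are left and those in $R$ are right. Since $\chi(\Gamma)\geq3$, one of these sets contains an edge $ww'$. By symmetry we may assume that it is $L$, and that $w\neq u$. Note that $w,w'\neq v$.

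Let $t,t'$ be rays from distinct points of $r$ to $w,w'$ that miss $\gamma$ and meet $x$ only at their initial points. If $w'=u$, put $t'=\emptyset$ instead. If $t$ meets $t'$, then their union contains an allowed arc disjoint from $x$ and $\gamma$, so $d(x,\gamma)\leq2$.

Otherwise Lemma \ref{lem:nonsep} applies to $\gamma\sqcup t\sqcup t'$. It gives a ray $s$ from a point of $r$ to $v$ that misses $\gamma\cup t\cup t'$, and we shorten $s$ so that it meets $r$ only once. The arc $y\subset r\cup s$ from $u$ to $v$ belongs to $\calU(\alpha,\gamma)$. Let $z\subset r\cup t\cup t'$ be the arc from $w$ to $w'$, which is allowed. Each of
\[
r\cup r'\cup t\cup t'\qquad\text{and}\qquad r\cup s\cup t\cup t'
\]
is a tree whose ends converge to distinct ends of $\Sigma$. The first contains $x$ and $z$, and the second contains $z$ and $y$. By Lemma \ref{lem:nonsep}, $d(x,y)\leq2+2$.
\end{proof}

\begin{lemma}\label{lem:base}
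If $d(\alpha,\beta)\leq1$, then every $x\in\calU(\alpha,\beta)$ is within distance $3$ of $\{\alpha,\beta\}$.
\end{lemma}

\begin{proof}
We may assume that $x=r\cup r'$ is a split arc that meets $\beta$. Then $\beta$ meets $r$, so $\beta\neq\alpha$, and $r\cup\beta$ misses $\alpha$. For an endpoint $w\neq u$ of $\beta$, let $t_w$ be the subray of $\beta$ converging to $w$ that meets $r$ only at its initial point.

If $u$ or $v$ is an endpoint of $\beta$, then $\beta$ has an endpoint $w$ adjacent to $u$ in $\Gamma$. The arc from $u$ to $w$ in $r\cup t_w$ misses $\alpha$ and meets $x$ in a ray, so $d(x,\alpha)\leq2$. Otherwise let $w,w'$ be the endpoints of $\beta$. The arc from $w$ to $w'$ in $r\cup t_w\cup t_{w'}$ misses $\alpha$. It is within distance $2$ of $x$, by Lemma \ref{lem:nonsep} for the tree $x\cup t_w\cup t_{w'}$.
\end{proof}

We finish with the subdivision argument that underlies the guessing geodesics lemma \cite{Bow,HPW,MS}.

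\begin{proposition}\label{prop:42}
If $3\leq\chi(\Gamma)<\infty$, then $\calA$ is $42$-hyperbolic.
\end{proposition}

\begin{proof}
Let $\gamma_0,\dots,\gamma_n$ be a side of the triangle, and write $\calU_{i,j}=\calU(\gamma_i,\gamma_j)$. We claim that each $x\in\calU_{0,n}$ is within distance $35$ of this side. If $0\leq j-i\leq16$, then four bisections using Lemma \ref{lem:slim}, followed by Lemma \ref{lem:base}, put each element of $\calU_{i,j}$ within distance $19$ of $\{\gamma_i,\dots,\gamma_j\}$.

As the side is geodesic, the real intervals with centre $l$ and radius $d(x,\gamma_l)$ meet pairwise. So there is an integer $m\in[0,n]$ with $|l-m|\leq d(x,\gamma_l)$ for all $l$. By Lemma \ref{lem:slim}, $x$ is within distance $4$ of $\calU_{0,m}$ or $\calU_{m,n}$, say the latter. Apply Lemma \ref{lem:slim} successively at $m+16,m+32,\dots$, stopping when we land in a block of length at most $16$. For some $h\geq0$, this puts $x$ within distance $4(h+2)$ of a set $\calU_{i,j}$ with $i=m+16h$ and $i\leq j\leq i+16$. Hence for some $l\geq i$,
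\[
16h\leq d(x,\gamma_l)\leq4h+27.
\]
So $h\leq2$ and $d(x,\gamma_l)\leq35$, as claimed.

Let $\alpha,\beta,\gamma$ be the corners of the triangle. By \eqref{eq:chain}, some sequence in $\calU(\alpha,\beta)$ runs from $\alpha$ to $\beta$ in steps of length at most $3$. By the claim and Lemma \ref{lem:slim}, each term is within $35$ of $[\alpha,\beta]$ and within $39$ of $[\alpha,\gamma]\cup[\gamma,\beta]$. The last term that is within $39$ of $[\alpha,\gamma]$ is within $42$ of $[\gamma,\beta]$.
\end{proof}

\begin{example}\label{ex:odometer}
Identify the ends of the Cantor tree with the $3$-adic integers, and join each $z$ to $z+1$. Then $\Gamma$ is a disjoint union of lines, so it is bipartite. However, every colouring factors through an odd cycle $\ZZ/3^n\ZZ$, so $\chi(\Gamma)=3$. Thus $\calA$ is hyperbolic of infinite diameter.
\end{example}

\subsection{Graphs which are $6$-hyperbolic}
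Now let $\Gamma$ be complete multipartite with at least three parts. Fix ends $e_1,e_2,e_3$ in different parts, and put
\[
\calV(\alpha,\beta)=\bigcup_{i\neq j}\calU_{e_ie_j}(\alpha,\beta).
\]
This set is symmetric in $\alpha$ and $\beta$. In the next two lemmas, $\gamma_0,\dots,\gamma_n$ is a path in $\calA$ and $x=r\cup r'\in\calV(\gamma_0,\gamma_n)$. We write $u,v$ for the limits of $r,r'$, and $w$ for the third of the ends $e_i$. The first lemma uses a form of Hatcher's surgery \cite{Hat}.

\begin{lemma}\label{lem:surgery}
We have $d(\gamma_0,x)\leq n+1$, and symmetrically $d(x,\gamma_n)\leq n+1$.
\end{lemma}

\begin{proof}
If $\gamma_i$ misses $r$, put $z_i=\gamma_i$. Otherwise choose an endpoint of $\gamma_i$ outside the part containing $u$. Let $z_i$ follow $\gamma_i$ from this endpoint until it first meets $r$, and then follow $r$ to $u$. Each $z_i$ is allowed, and $z_0=\gamma_0$. Since $\gamma_i$ misses $\gamma_{i+1}$, the set $z_i\cap z_{i+1}$ is empty or a subray of $r$. Since $\gamma_n$ misses $r'$, the same holds for $z_n\cap x$. Now apply Fact \ref{fact:push}.
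\end{proof}

\begin{lemma}\label{lem:transition}
There are an index $i$ and arcs $y\in\calV(\gamma_0,\gamma_i)$ and $y'\in\calV(\gamma_i,\gamma_n)$ such that $x,y,y'$ are pairwise at distance at most $1$.
\end{lemma}

\begin{proof}
If $x$ misses some $\gamma_i$, take $y=y'=x$. So assume that $x$ crosses every $\gamma_i$. Call $i$ left or right if $w$ is left or right for $\gamma_i$. Lemma \ref{lem:nonsep} applied to $\gamma_0\sqcup r$ shows that $0$ is right. Likewise $n$ is left.

We claim that $i$ and $i+1$ are both left or both right. Some component $C$ of $\Sigma\ssm(\gamma_i\cup\gamma_{i+1})$ contains a ray to $w$. This component contains a collar of one whole side of $\gamma_i$ or of $\gamma_{i+1}$, so $x$ enters $C$. Hence $C$ contains a ray from $x$ to $w$. Shortening it at its last point on $x$ proves the claim.

It follows that the largest right index $i$ is also left. So there are rays $s,s'$ to $w$ that miss $\gamma_i$, start on $r,r'$ respectively, and meet $x$ only at their initial points. If they meet, reroute $s'$ to follow $s$ from the first point at which $s'$ meets $s$. Then $s\cap s'$ is empty or a ray. Let $y\subset r\cup s$ be the arc from $u$ to $w$, and let $y'\subset s'\cup r'$ be the arc from $w$ to $v$. They lie in the required sets, and any two of $x,y,y'$ are disjoint or meet in a ray.
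\end{proof}

\begin{lemma}\label{lem:five}
Let $[\alpha,\beta]$ be a geodesic of $\calA$ with vertices in $\calF$, and let $x\in\calV(\alpha,\beta)$. Then
\begin{equation}\label{eq:additive}
d(\alpha,x)+d(x,\beta)\leq d(\alpha,\beta)+4,
\end{equation}
and $x$ is within distance $5$ of $[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Write the geodesic as $\gamma_0,\dots,\gamma_n$, and take $i,y,y'$ from Lemma \ref{lem:transition}. Lemma \ref{lem:surgery} gives $d(\alpha,y)\leq i+1$ and $d(y',\beta)\leq n-i+1$. This proves \eqref{eq:additive}. Now apply \eqref{eq:additive} to $y$ and $y'$ themselves:
\[
d(\alpha,y)+d(y,\gamma_i)\leq i+4,\qquad d(\gamma_i,y')+d(y',\beta)\leq n-i+4.
\]
Since $n\leq d(\alpha,y)+1+d(y',\beta)$, adding gives $d(y,\gamma_i)+d(y',\gamma_i)\leq9$. So one of $y,y'$ is within distance $4$ of $\gamma_i$, and $d(x,\gamma_i)\leq5$.
\end{proof}

We find the centre of a triangle by sliding along a unicorn path, as in \cite{HPW}.

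\begin{proposition}\label{prop:six}
If $\Gamma$ is complete multipartite with at least three parts, then $\calA$ is $6$-hyperbolic.
\end{proposition}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the corners of the triangle. If $d(\alpha,\beta)\leq3$, then $\alpha$ is within $3$ of each side. Otherwise take $a,b$ and $x_0,\dots,x_k$ as in \eqref{eq:chain}, with $u=e_1$ and $v=e_2$.

Fix $j<k$. By Lemma \ref{lem:chain}(2), $x_j\cup x_{j+1}$ is the union of the rays $A=a[u,q_j]$ and $B=b[q_{j+1},v]$, which meet only at $q_j$ and $q_{j+1}$. By Lemma \ref{lem:nonsep}, some ray $s$ to $e_3$ misses $\gamma$ and meets $A\cup B$ only at its initial point $h$. We may assume $h\notin\{q_j,q_{j+1}\}$. If $h\in A$, put $y=a[u,h]\cup s\in\calV(\alpha,\gamma)$. If $h\in B$, put $y=s\cup b[h,v]\in\calV(\gamma,\beta)$. In both cases $y$ meets each of $x_j,x_{j+1}$ in a ray. By Lemma \ref{lem:five}, the arcs $x_j$ and $x_{j+1}$ are both within $6$ of $[\alpha,\gamma]$, or both within $6$ of $[\gamma,\beta]$.

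Let $j$ be the largest index for which $x_j$ is within $6$ of $[\alpha,\gamma]$. It exists because $d(x_0,\alpha)\leq3$. Then $x_j$ is also within $6$ of $[\gamma,\beta]$: for $j<k$ by the last paragraph, and for $j=k$ because $d(x_k,\beta)\leq3$. By Lemma \ref{lem:five} it is within $5$ of $[\alpha,\beta]$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) is Proposition \ref{prop:conn}. It gives connectivity in the exceptional case, and also in part (3), where no end lies on every edge. The diameters are given by Proposition \ref{prop:diam}. The rest of part (2) is Propositions \ref{prop:flat} and \ref{prop:exceptional}, and the rest of part (3) is Propositions \ref{prop:42} and \ref{prop:six}.
\end{proof}

By Lemma \ref{lem:annular}, it follows that a connected graph $\calA(\Sigma,\Gamma)$ is hyperbolic if and only if it has no annular witness.

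\begin{proof}[Proof of Theorem \ref{thm:grand}]
Part (1) holds by definition. In the other cases $\calG(\Sigma)=\calA(\Sigma,\Gamma)$, where $\Gamma$ is the complete multipartite graph whose parts are the pieces. Finitely many disjoint closed sets can be separated by a clopen partition, and one point from each piece gives a clique. So $\chi(\Gamma)=|\calS(\Sigma)|$ if this is finite, and $\chi(\Gamma)=\infty$ otherwise.

An end $e$ lies on every edge exactly when there are two pieces and one of them is $\{e\}$. As pieces are closed, $(\Sigma,\Gamma)$ is exceptional exactly when $\Sigma$ is the once-punctured Cantor tree. Parts (2) and (3) now follow from Theorem \ref{thm:general}.

For part (4), note that $D(\Gamma)=D$, again because pieces are closed. By Propositions \ref{prop:conn} and \ref{prop:diam}, it suffices to show that if $D$ is finite, then each of its points is a piece. Each maximal class consists of finitely many pieces, so $e\in D$ exactly when every neighbourhood of $e$ meets infinitely many maximal classes. Thus $D$ contains every copy of each of its points. Being closed, it also contains every end above one of its points. Let $D$ be finite, let $e\in D$, and take a maximal $m\succcurlyeq e$. There are only finitely many copies of $e$, so $m$ is one of them. Hence $e$ is maximal. Its class lies in $D$, so $\{e\}$ is a piece.
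\end{proof}

\begin{example}
Both diameters in part (4) occur. Let $E$ be the ordinal $\omega^\omega+1$, and let the ends accumulated by genus be $\omega,\omega^2,\dots$ and $\omega^\omega$. These have different Cantor--Bendixson ranks, so each is the only copy of itself. They are exactly the maximal ends, and $D=\{\omega^\omega\}$. Hence $\calG(\Sigma)$ has diameter $3$. For the connected sum of three such surfaces, $|D|=3$ and the diameter is $2$.
\end{example}

\section{The action of the mapping class group}\label{sec:action}

We now determine which surfaces carry an invariant hyperbolic graph of two-ended arcs. The main step is to show that, with at most two pieces, using non-maximal ends cannot produce a third colour.

\begin{lemma}\label{lem:two}
Suppose that $|\calS(\Sigma)|\leq2$, that $\Gamma$ is $\Map(\Sigma)$-invariant, and that $\chi(\Gamma)<\infty$. Then $\chi(\Gamma)=2$.
\end{lemma}

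\begin{proof}
Regard $\Gamma$ as a symmetric subset of $E\times E$. Its closure is invariant and has the same colourings. So we may assume that $\Gamma$ is closed and misses the diagonal.

Let $ef$ be an edge, and let $e'\notin\{e,f\}$ be a copy of $e$. Exchanging small neighbourhoods of $e$ and $e'$ gives a homeomorphism of $E$ fixing $f$, so $e'f$ is an edge. Since $\Gamma$ is closed and misses the diagonal, we obtain for every edge $ef$:
\begin{itemize}
\item[(a)] if $e\preccurlyeq m$ and $m\neq f$, then $mf$ is an edge;
\item[(b)] if $e\preccurlyeq f$, then $f$ is a copy of $e$.
\end{itemize}
No piece contains an edge $ef$. Indeed, such a piece would be a Cantor set, and (a) would give edges $mf$ with $m$ arbitrarily close to $f$.

Let $E_1,E_2$ be the pieces, allowing $E_2=\emptyset$. Let $X_i$ be the set of ends adjacent to some point of $E_i$. It is closed by compactness.

First, every endpoint $e$ of an edge $ef$ lies in $X_1\cup X_2$. Take a maximal $m\succcurlyeq f$. If $m\neq e$, then $em$ is an edge by (a). If $m=e$, then $f$ is itself maximal by (b).

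Second, each $e\in X_1$ is below a point of $E_2$ and does not lie in $X_2$. If $e$ is maximal, this holds because no piece contains an edge, which forces $e\in E_2$ and then $e\notin X_2$. If $e$ is not maximal, then by (b) it is not below any maximal end adjacent to it. The points of a piece are equivalent, so $e$ is below no point of $E_1$. Hence $E_2$ is nonempty and $e$ is below all of its points, and so is adjacent to none of them.

Third, $X_1$ contains no edge $ef$. Otherwise take $m\in E_2$ with $e\preccurlyeq m$. If $m=f$ then $e\in X_2$, and if $m\neq f$ then $f\in X_2$ by (a). Both contradict the second step. By symmetry, $X_2$ contains no edge.

A clopen set that contains $X_1$ and misses $X_2$, together with its complement, is therefore a colouring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Suppose $|\calS(\Sigma)|\geq3$. Choose finitely many maximal classes that together contain at least three pieces, and let $\Gamma$ be the complete multipartite graph on these pieces. Each class is invariant under $\Map(\Sigma)$, so $\Gamma$ is invariant. Also $3\leq\chi(\Gamma)<\infty$. By Theorem \ref{thm:general}, $\calA(\Sigma,\Gamma)$ is connected, $6$-hyperbolic and of infinite diameter. A pseudo-Anosov class on a witness is loxodromic by (P1) and (P3). For the once-punctured Cantor tree we use $\calG(\Sigma)$.

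Conversely, suppose $|\calS(\Sigma)|\leq2$, and that $\Sigma$ has a graph as in the theorem. Two arcs with the same pair of distinct endpoints lie in the same $\Map(\Sigma)$-orbit \cite[Lemma 3.2]{FGM}. So the graph is $\calA(\Sigma,\Gamma)$ for an invariant $\Gamma$. It is unbounded, so $\chi(\Gamma)<\infty$ by Theorem \ref{thm:general}(4), and $\chi(\Gamma)=2$ by Lemma \ref{lem:two}. It is hyperbolic, so $(\Sigma,\Gamma)$ is exceptional by Theorem \ref{thm:general}(2).

The puncture $p$ is the only end that lies on every edge, so it is fixed by $\Map(\Sigma)$. Any two punctures can be exchanged by a mapping class, so $p$ is the only isolated end of the planar surface $\Sigma$. Hence $E\ssm\{p\}$ is a Cantor set, and $\Sigma$ is the once-punctured Cantor tree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} C. Abbott, A. Bar-Natan and A. Vadnere, \emph{Gromov boundary of the grand arc graph}, with an appendix by L. Chen, arXiv:2607.00957.

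\bibitem{AFP} J. Aramayona, A. Fossas and H. Parlier, \emph{Arc and curve graphs for infinite-type surfaces}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4995--5006.

\bibitem{BV} A. Bar-Natan and Y. Verberne, \emph{The grand arc graph}, arXiv:2110.14761.

\bibitem{Bav} J. Bavard, \emph{Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}, Geom. Topol. \textbf{20} (2016), 491--535.

\bibitem{BW} J. Bavard and A. Walker, \emph{Two simultaneous actions of big mapping class groups}, arXiv:1806.10272.

\bibitem{Bow} B. H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014), 269--280.

\bibitem{FGM} F. Fanoni, T. Ghaswala and A. McLeay, \emph{Homeomorphic subsurfaces and the omnipresent arcs}, Ann. H. Lebesgue \textbf{4} (2021), 1565--1593.

\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

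\bibitem{HPW} S. Hensel, P. Przytycki and R. C. H. Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. \textbf{17} (2015), 755--762.

\bibitem{K1} M. C. Kopreski, \emph{Prescribed arc graphs}, arXiv:2305.05316.

\bibitem{K2} M. C. Kopreski, \emph{The asymptotic dimension of the grand arc graph is infinite}, arXiv:2402.03603.

\bibitem{MR} K. Mann and K. Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. \textbf{27} (2023), 2237--2296.

\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

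\bibitem{R} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\end{thebibliography}

\end{document}
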